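\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the existence of oscillatory motions\\
for the restricted planar circular three body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guardia, Mart\'in and Seara proved that the restricted planar circular three
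body problem has oscillatory orbits for every mass ratio and every large enough
Jacobi constant. Their proof rests on an asymptotic formula for the
exponentially small distance between the stable and unstable manifolds of
infinity. We give a short, self-contained proof of their theorem which involves
no exponentially small quantity. It covers both signs of the Jacobi constant,
with a threshold that does not depend on the mass ratio.

A shooting argument produces oscillatory orbits as soon as the two manifolds are
different. If they were equal, reversibility would force a certain holomorphic
function of one variable to be real on the imaginary axis. We construct this
function by one contraction and evaluate it at one imaginary point, where it is
not real.
\end{abstract}

\tableofcontents

\section{Introduction}

In the restricted planar circular three body problem (RPC3BP), two primaries of
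masses $1-\mu$ and $\mu$, with $\mu\in(0,1/2]$, revolve uniformly around their
center of mass and attract a body of zero mass which moves in their plane. We
identify this plane with $\CC$. The position $q$ and the velocity $p$ of the
third body obey the equations of the Hamiltonian
\begin{equation}\label{eq:H}
H(q,p,t)=\frac{|p|^2}{2}-\frac{1-\mu}{|q+\mu e^{it}|}
-\frac{\mu}{|q-(1-\mu)e^{it}|},
\end{equation}
which preserve the Jacobi constant $\JJ=H-(q_1p_2-q_2p_1)$. We look for
\emph{oscillatory} orbits, those for which
\[
\limsup_{t\to\pm\infty}|q(t)|=\infty
\qquad\text{and}\qquad
\liminf_{t\to\pm\infty}|q(t)|<\infty .
\]

This behavior appears in Chazy's list of final motions \cite{Cha22}, next to the
bounded, parabolic and hyperbolic ones, and it is the only one of the four that
the Kepler problem does not display. Sitnikov \cite{Sit60} found the first
example, in a spatial restricted problem. Alekseev \cite{Ale68} and Moser
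\cite{Mos73} explained it through symbolic dynamics. In Moser's scheme, the
parabolic orbits form the stable and unstable manifolds of a periodic orbit at
infinity \cite{McG73}, and a transversal intersection of these manifolds creates
a horseshoe which contains oscillatory orbits.

Llibre and Sim\'o \cite{LS80} carried out this scheme for the RPC3BP when
$|\JJ|$ is large and $\mu$ is exponentially small in $|\JJ|$. Xia \cite{Xia92}
used analyticity to argue that only finitely many mass ratios can be
exceptional. The case of an arbitrary mass ratio was settled by Guardia,
Mart\'in and Seara \cite{GMS16}. They obtained transversality from an asymptotic
formula for the distance between the manifolds, which is exponentially small in
$|\JJ|^3$. To our knowledge, theirs is the only proof that covers every $\mu$,
and the recent work of Gorodetski and Kaloshin \cite{GK26} on Hausdorff
dimension relies on it when the mass ratio is fixed. There are also proofs far
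from integrability: a computer assisted one for the Sun--Jupiter mass ratio at a
given Jacobi constant \cite{CGMSZ22}, and a variational one for the restricted
isosceles problem \cite{PT22}.

The aim of this paper is to give a simpler proof of the main theorem of
\cite{GMS16}.

\begin{theorem}[Main Theorem: version 1]\label{th:main1}
The RPC3BP has oscillatory orbits for every $\mu\in(0,1/2]$.
\end{theorem}

We prove it in the following more precise form.

\begin{theorem}[Main Theorem: version 2]\label{th:main2}
There is $J_0>0$ such that, for all $\mu\in(0,1/2]$ and all $J\in\RR$ with
$|J|>J_0$, the level $\JJ=J$ contains an orbit of \eqref{eq:H} with
\[
\limsup_{t\to\pm\infty}|q(t)|=\infty
\qquad\text{and}\qquad
\liminf_{t\to\pm\infty}|q(t)|\le J^2 .
\]
\end{theorem}

This contains Theorems 1.1 and 1.2 of the arXiv version of \cite{GMS16}. There,
the threshold is uniform only for $\mu\le\mu^*<1/2$, and the computations are
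made for direct orbits, which have $\JJ<0$. We do not recover the finer results
of that paper, namely transversality, the asymptotic formulas and the cubic
tangencies. Our point is that the Main Theorem does not need them.

The proof has two steps. The first shows that oscillatory orbits exist unless
the two manifolds of infinity \emph{coincide}. It is a nested interval argument
on a segment of symmetric initial conditions. The second shows that they do not
coincide. We write the stable manifold, in a suitable section, as the graph of a
holomorphic function $E$. Coincidence would make $E$ even, and hence real on the
imaginary axis. But at one imaginary point, close to a complex collision of the
Kepler parabola, $\Im E$ is as large as the crude upper bound for $|E|$, and it
can be computed by dominated convergence.

Three choices keep the second step short. We never carry an estimate back to the
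real domain, so nothing like the straightening of the difference equation in
\cite{GMS16} is needed. We use $q\cdot p$ as a coordinate instead of $|q|$, so
the pericenter is not a singular point and one parameterization suffices.
Finally, we keep the time real and prescribe a real polar angle at the complex
initial point. The complex orbit then stays far from the singularities of the
potential, and we avoid the divergent Fourier series of \cite{GMS16}.

Several ideas are borrowed. The use of complex singularities to detect a
splitting goes back to Lazutkin \cite{Laz84}. Ruling out a symmetric connection
by showing that it cannot be real on the imaginary axis is the idea of Kruskal
and Segur \cite{KS91}; see also Amick and McLeod \cite{AM90}. From \cite{GMS16}
we take the distance to the singularity at which one should work, and the
insight that the first order of perturbation theory still dominates there. The
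first step follows the spirit of \cite{Sit60,Ale68}, and the spiralling of arcs
that it uses is in \cite{Mos73}. Topological crossings already replace
transversality in \cite{CGMSZ22,PT22}, and \cite{HLOQS26} combines
non-coincidence with spiralling to find brake orbits in the isosceles problem.
No result of these papers is used in our proofs.

In Section~\ref{sec:manifolds} we state the non-coincidence as
Theorem~\ref{th:split} and deduce the Main Theorem from it. In
Section~\ref{sec:graph} we reduce Theorem~\ref{th:split} to the existence of $E$
(Theorem~\ref{th:E}) and to its value at one point (Theorem~\ref{th:value}).
Section~\ref{sec:parabola} contains a lemma on the Kepler parabola, and
Sections~\ref{sec:existence} and~\ref{sec:value} prove these last two theorems.

\medskip
\noindent\textbf{Notation.} We put $g=|J|$ and $m=\mu(1-\mu)$. The letter $K$
denotes positive absolute constants, and the constants implicit in $\OO$ and
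$\asymp$ are absolute too. Throughout, $g$ is larger than a suitable absolute
constant. In particular, all the estimates are uniform in $\mu$.

\section{The invariant manifolds of infinity}\label{sec:manifolds}

\subsection{The RPC3BP at a large Jacobi constant}

If $J<0$, put $\omega=1$. If $J>0$, apply the reflection $q\mapsto\bar q$ and
put $\omega=-1$. In both cases the primaries now have angular velocity $\omega$,
and the level $\JJ=J$ becomes $G=g+\omega H$, where $G$ is the angular momentum.
We use the variables
\[
q=re^{i(\phi+\omega t)},\qquad \sigma=q\cdot p=r\dot r,\qquad
h=\frac{|p|^2}{2}-\frac1r .
\]
Let $(m_1,a_1)=(1-\mu,-\mu)$ and $(m_2,a_2)=(\mu,1-\mu)$. The Newtonian
potential is $1/r+V(r,\phi)$, where
\[
V=\frac{W(A,B)}{r},\qquad A=\frac{e^{-i\phi}}{r},\qquad B=\frac{e^{i\phi}}{r},
\qquad
W=\sum_{j=1}^2\frac{m_j}{\sqrt{1-a_jA}\,\sqrt{1-a_jB}}-1 .
\]
These formulas also define $V$ for complex $r,\phi$ with $|A|,|B|\le1/2$. We
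have $\sum m_ja_j=0$, $\sum m_ja_j^2=m$ and $|a_j|\le1$. Therefore
\begin{equation}\label{eq:W}
W=m\left(\tfrac38A^2+\tfrac14AB+\tfrac38B^2\right)
+\OO\left(m(|A|+|B|)^3\right),
\end{equation}
and this expansion can be differentiated. Denoting partial derivatives by
subscripts,
\begin{equation}\label{eq:dV}
r^2V_r=-(W+AW_A+BW_B),\qquad rV_\phi=i(BW_B-AW_A),
\end{equation}
so that
\begin{equation}\label{eq:Vbound}
|rV|+|r^2V_r|+|rV_\phi|\le Km\left(|A|^2+|B|^2\right).
\end{equation}

The equations of motion give
\begin{equation}\label{eq:flow}
\dot\sigma=\frac1r+2h+rV_r,\qquad
\dot\phi=\frac{G}{r^2}-\omega,\qquad
\dot h=\frac{\sigma rV_r+GV_\phi}{r^2}.
\end{equation}
The definition of $h$ and the Jacobi integral read
\begin{equation}\label{eq:constraints}
2r+2r^2h=\sigma^2+G^2,\qquad G=g+\omega(h-V).
\end{equation}
In the variables $(r,\phi,\sigma,G)$ the flow is autonomous. It is reversed by
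the involution $\RRR(r,\phi,\sigma,G)=(r,-\phi,-\sigma,G)$, which preserves $h$
and the Jacobi level.

The first lemma shows that $(\sigma,\phi,h)$ are coordinates on the part of the
level that we need. For $(\sigma,\phi,h)\in\CC^3$ with $\sigma\ne\pm ig$, define
\[
\rho=\frac{g^2+\sigma^2}{2},\qquad
\eps=|\rho e^{i\phi}|^{-2}+|\rho e^{-i\phi}|^{-2},\qquad
\eta=\left(|\rho h|+\eps\right)\left(1+g|\rho|^{-2}\right).
\]

\begin{lemma}\label{lem:chart}
There is an absolute constant $\eta_0>0$ such that, where $\eta<\eta_0$, the
equations \eqref{eq:constraints} have exactly one solution $(r,G)$ with
$|r/\rho-1|<1/2$. It is holomorphic in $(\sigma,\phi,h)$, it is real for real
data, and
\[
r/\rho=1+\OO(\eta),\qquad G/g=1+\OO(\eta).
\]
\end{lemma}

\begin{proof}
Put $r=\rho\zeta$ with $|\zeta-1|\le1/2$, and define $G$ by the second equation.
Then $|A|^2+|B|^2\le4\eps$, and \eqref{eq:Vbound} gives
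$|G-g|\le K(|\rho h|+\eps)/|\rho|$. Since $2|\rho|^{-2}\le\eps$, we have
$|\rho|\ge1$, so $G-g=\OO(\eta)$. The first equation becomes
\[
\zeta-1=-\rho h\,\zeta^2+\frac{G^2-g^2}{2\rho}.
\]
The right side is holomorphic in $\zeta$ and is $\OO(\eta)$. By Rouch\'e's
theorem there is exactly one root. It is simple, hence holomorphic in the data,
and by uniqueness it is real when the data are.
\end{proof}

With these functions $r$ and $G$, \eqref{eq:flow} is a closed holomorphic system
on $\{\eta<\eta_0\}$, whose real solutions are orbits of the RPC3BP.

In the rest of this section all variables are real. Put $h_0=g^{-5/2}$, and let
$\MM$ be the part of the Jacobi level where $r\ge2$ and $|h|\le2h_0$. A
\emph{leg} of an orbit is a time interval during which it stays in $\MM$ and
$\sigma$ does not change sign.

\begin{lemma}\label{lem:legs}
The following statements hold.
\begin{enumerate}
\item In $\MM$ we have $G=g+\OO(1)$, $r>g^2/3$, $|p|\le K/g$ and
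$|\dot\phi+\omega|\le1/2$.
\item Along orbits in $\MM$, the zeros of $\sigma$ are simple. They are minima
of $r$ (pericenters) if $r\le2g^2$, and maxima (apocenters) otherwise. At an
apocenter, $h\le-1/(2r)$.
\item On a leg of infinite length, $r\to\infty$. If $t$ and $t'$ belong to the
same leg, then
\begin{equation}\label{eq:leg}
|h(t)-h(t')|\le Kg^{-2}\min\{r(t),r(t')\}^{-2}\le Kg^{-6}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The second equation in \eqref{eq:constraints} gives $G=g+\OO(1)$, and then the
first one excludes $r\le g^2/3$. The rest of item 1 follows from $|p|^2=2h+2/r$
and \eqref{eq:flow}. Next,
\begin{equation}\label{eq:convex}
\begin{aligned}
r\dot\sigma&=1+2rh+r^2V_r\ge\tfrac12&&\text{if } r\le2g^2,\\
r^2\ddot r&=G^2/r-1+r^2V_r\le-\tfrac13&&\text{if } r\ge2g^2 .
\end{aligned}
\end{equation}
At a zero of $\sigma$ we have $\dot\sigma=r\ddot r$ and $h=G^2/(2r^2)-1/r$. This
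proves item 2.

On a leg $r$ is monotone, so each of the two cases in \eqref{eq:convex} occupies
an interval. On the first, $r^{-2}\le6g^{-2}\dot\sigma$ and $|\sigma|\le Kg$. On
the second, $r^{-2}\le-3\ddot r$ and $|\dot r|\le K/g$. Hence
$\int r^{-2}\,dt\le K/g$ over any leg, which forces $r\to\infty$ if the leg is
infinite. Since $|\dot h|=|p\cdot\nabla V|\le Kg^{-1}r^{-4}$, it also gives
\eqref{eq:leg}.
\end{proof}

By \eqref{eq:constraints}, a point of $\MM$ with $|rh|\le2g^{-1/2}$ has
$r/\rho=1+\OO(g^{-1/2})$ and $\eta=\OO(g^{-1/2})$, so it is covered by
Lemma~\ref{lem:chart}. In particular, the section of pericenters
\[
\Sigma=\MM\cap\{\sigma=0,\ r\le2g^2,\ |h|\le h_0\}
\]
is an annulus with coordinates $(\phi,h)\in\TT\times[-h_0,h_0]$, where
$\TT=\RR/2\pi\ZZ$. On it, $r<g^2$.

\subsection{Main result: the invariant manifolds do not coincide}

Follow the orbit of a point $x\in\Sigma$ forward in time. By
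Lemma~\ref{lem:legs}, it cannot leave $\MM$ while $r$ increases and then
decreases. So there are two possibilities.
\begin{itemize}
\item The orbit reaches an apocenter and then, at a time $T(x)$, a pericenter
$\PP(x)$. We let $h^+(x)<0$ be the value of $h$ at this apocenter.
\item The radius increases to infinity. We let $h^+(x)$ be the limit of $h$. It
exists by \eqref{eq:leg}, and it is nonnegative because $h\ge-1/r$.
\end{itemize}
The analogous quantity for the past is $h^-=h^+\circ\RRR$. The sets $\{h^+=0\}$
and $\{h^-=0\}$ are the first intersections with $\Sigma$ of the stable and
unstable manifolds of infinity.

\begin{lemma}\label{lem:return}
The functions $h^\pm$ are continuous on $\Sigma$, and $|h^\pm-h|\le Kg^{-6}$. On
the set $\{-h_0/2<h^+<0\}$, the maps $T$ and $\PP$ are continuous, $\PP$ takes
values in $\Sigma$, and
\[
h^-\circ\PP=h^+,\qquad
\max_{0\le t\le T}r\ge\frac{1}{2|h^+|},\qquad
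T\to\infty\ \text{ as }\ h^+\to0 .
\]
\end{lemma}

\begin{proof}
Where $h^+<0$, continuity holds because the zeros of $\sigma$ are simple.
Suppose $h^+(x)\ge0$. Given $R$, fix $t>0$ with $r(t)>R$ on the orbit of $x$.
For all initial points near $x$, the interval $[0,t]$ is still a leg and
$r(t)>R$, so $|h^+-h(t)|\le KR^{-2}$ by \eqref{eq:leg}. As $h(t)$ depends
continuously on the initial point and $R$ is arbitrary, $h^+$ is continuous at
$x$.

Both $h^+(x)$ and $h^-(\PP(x))$ are the value of $h$ at the same apocenter. The
other claims follow from Lemma~\ref{lem:legs}; for the last one, recall that the
speed is bounded in $\MM$.
\end{proof}

The analytic content of the paper is the next theorem, which is proved in
Section~\ref{sec:graph}.

\begin{theorem}\label{th:split}
For each $\theta\in\TT$, the function $h^+(\theta,\cdot)$ has exactly one zero
$E_0(\theta)$ in $[-h_0,h_0]$. The function $E_0$ is not even. In other words,
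the graphs $\{h^+=0\}$ and $\{h^-=0\}$ are different.
\end{theorem}

\subsection{From non-coincidence to oscillatory motions}

\begin{proof}[Proof of Theorems~\ref{th:main1} and~\ref{th:main2}]
By Lemma~\ref{lem:return}, $h^+$ is positive on the upper boundary of $\Sigma$
and negative on the lower one. So, by Theorem~\ref{th:split}, $h^\pm(\theta,h)$
has the sign of $h-E_0(\pm\theta)$. Choose $\theta_*$ with
$E_0(\theta_*)>E_0(-\theta_*)$. On the segment $\phi=\theta_*$, the function
$h^+$ is negative at the only zero of $h^-$. On the segment $\phi=-\theta_*$, it
is positive at the only zero of $h^-$. By compactness, there is
$\delta_0\in(0,h_0/2)$ such that
\begin{equation}\label{eq:signs}
|h^-|<\delta_0\quad\Longrightarrow\quad
\begin{cases}h^+<0&\text{if }\phi=\theta_*,\\
h^+>0&\text{if }\phi=-\theta_*.\end{cases}
\end{equation}

Let $c_0(s)=(0,s)\in\Sigma$ for $s\in I_0=[-h_0,h_0]$. We construct compact
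intervals $I_0\supset I_1\supset\cdots$ such that $c_n=\PP^n\circ c_0$ is a
continuous map from $I_n$ to $\Sigma$, the function $h^+\circ c_n$ takes both
signs on $I_n$, and
\begin{equation}\label{eq:nested}
-\frac{\delta_0}{n+1}<h^+\circ c_n<0\qquad\text{on } I_{n+1}.
\end{equation}

Suppose that $I_n$ is given. Move from a point where $h^+\circ c_n$ is negative
towards a point where it is positive, and let $s_*$ be the first zero. The
inequalities in \eqref{eq:nested} hold on a half-open interval $I'\subset I_n$
whose missing endpoint is $s_*$. On $I'$, the map $c_{n+1}$ is continuous and
$|h^-\circ c_{n+1}|<\delta_0$. During the excursion from $c_n(s)$ to
$c_{n+1}(s)$ we have $|\dot\phi|\ge1/2$, and the duration tends to infinity as
$s\to s_*$. Hence a continuous lift of the angle of $c_{n+1}$ is unbounded on
$I'$. This angle therefore equals $\theta_*$ at some point of $I'$ and
$-\theta_*$ at another. Let $I_{n+1}$ be the closed interval between these two
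points. By \eqref{eq:signs}, $h^+\circ c_{n+1}$ takes both signs on it.

Take $s\in\bigcap_nI_n$. The orbit of $c_0(s)$ returns infinitely often to
$\Sigma$, where $r<g^2$. By \eqref{eq:nested} and Lemma~\ref{lem:return}, the
heights and the durations of its excursions tend to infinity. So it is
oscillatory in the future. Since $\RRR$ fixes $c_0(s)$, we have $r(-t)=r(t)$,
and it is oscillatory in the past too.
\end{proof}

\section{The stable manifold as the graph of a holomorphic function}
\label{sec:graph}

On the Kepler parabola with angular momentum $g$ we have $r=\rho$ and
$\dot\sigma=1/\rho$. So the time elapsed since the pericenter is given by
Barker's equation
\[
u=F(\sigma)=\frac{g^2\sigma}{2}+\frac{\sigma^3}{6},\qquad F'=\rho .
\]
Since $F(2g\sinh\chi)=\frac13g^3\sinh3\chi$, the inverse of $F|_\RR$ is
\[
S(u)=2g\sinh\left(\tfrac13\operatorname{arsinh}(3u/g^3)\right).
\]
This odd function is holomorphic in $\CC\setminus\{iy:y\in\RR,\ |y|\ge g^3/3\}$.
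Its branch points $\pm ig^3/3$ are the complex collisions $\rho=0$. We work in
the rectangle
\[
\BB=\left\{b\in\CC:\ |\Re b|<1,\ |\Im b|<g^3/3-1/4\right\}.
\]

\begin{theorem}\label{th:E}
For each $\theta\in\RR$ there is a holomorphic function
$E(\cdot,\theta):\BB\to\CC$, real on $(-1,1)$, with the following properties.
\begin{enumerate}
\item For $b\in(-1,1)$, the forward orbit of
$(\sigma,\phi,h)=(S(b),\theta,E(b,\theta))$ stays in the domain of the
coordinates of Lemma~\ref{lem:chart} and satisfies $|h|\le h_0$. Along it,
$\sigma$ increases to infinity and $h\to0$.
\item Suppose that a forward orbit stays in $\MM\cap\{\sigma\ge0\}$ and has
$h\to0$. If $\sigma(0)=S(b)$ with $b\in[0,1)$, and $\phi(0)=\theta$, then
$h(0)=E(b,\theta)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:value}
Let $b_*=i(g^3/3-1/2)$. Then, uniformly in $\mu\in(0,1/2]$,
\[
\lim_{g\to\infty}\frac{g^{3/2}}{m}\,\Im E(b_*,0)=
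\begin{cases}
\sqrt\pi/(2e)&\text{if }\omega=1,\\
3\sqrt\pi/(8e)&\text{if }\omega=-1.
\end{cases}
\]
\end{theorem}

These theorems are proved in Sections~\ref{sec:existence} and~\ref{sec:value}.

\subsection{Proof of Theorem~\ref{th:split}}

Theorem~\ref{th:E} with $b=0$ gives the first claim, with
$E_0(\theta)=E(0,\theta)$. Suppose that $E_0$ is even, so that $\RRR$ preserves
the set $\{h^+=0\}$.

Let $b\in(-1,0)$, and let $y$ be the point $(S(b),0,E(b,0))$. By item 1 of
Theorem~\ref{th:E}, its orbit meets $\Sigma$ at some time $\tau>0$, at a point
$x$ with $h^+(x)=0$. Then $h^+(\RRR x)=0$, so the forward orbit of $\RRR x$
stays in $\MM\cap\{\sigma\ge0\}$ and has $h\to0$. At time $\tau$, this orbit
passes through $\RRR y=(S(-b),0,E(b,0))$. Item 2 now gives $E(-b,0)=E(b,0)$.

By the identity theorem, $E(\cdot,0)$ is even on $\BB$. It is also real on the
real axis, so
\[
E(b_*,0)=E(-b_*,0)=E(\overline{b_*},0)=\overline{E(b_*,0)} .
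\]
For large $g$, this contradicts Theorem~\ref{th:value}. \qed

\section{The Kepler parabola in complex time}\label{sec:parabola}

For $b\in\BB$ and $t\ge0$, put
\[
N=N(t)=(g^3+t)^{1/3},\qquad \kappa_\pm=\frac{g^3}{3}\mp\Im b,\qquad
\kappa=\min\{\kappa_+,\kappa_-\}.
\]
Note that $1/4<\kappa_\pm<g^3$. We will use the factorization
\begin{equation}\label{eq:factor}
2g^3\pm6iF(\sigma)=(g\pm i\sigma)^2(2g\mp i\sigma).
\end{equation}

\begin{lemma}\label{lem:parabola}
Let $u=b+t+\nu$, with $b\in\BB$, $t\ge0$ and $|\nu|\le t/12$. Then $u$ belongs
to the domain of $S$, and $\sigma=S(u)$ satisfies
\[
g+|\sigma|\asymp N,\qquad
|g\pm i\sigma|^2\asymp\frac{\kappa_\pm+t}{N},\qquad
|\rho|^2\asymp(\kappa+t)N .
\]
Moreover, $|\sigma|<g$ if $\sigma$ is purely imaginary.
\end{lemma}

\begin{proof}
If $\Re u=0$, then $t\le12/11$ and $|\Im u|\le|\Im b|+1/11<g^3/3$. So $S(u)$ is
defined. From the formula for $F$ we get
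$(g+|\sigma|)^3\asymp g^3+|u|\asymp N^3$.

Write $\sigma=2g\sinh(\chi_1+i\chi_2)$, with $\chi_1,\chi_2$ real and
$|\chi_2|<\pi/6$. Then $|\Im\sigma|<g\cosh\chi_1$ and
$|\Re\sigma|\ge g|\sinh\chi_1|$. Hence $|\Im\sigma|<g+|\Re\sigma|$. This gives
the last claim, and also $|2g\mp i\sigma|\asymp g+|\sigma|\asymp N$.

Next, $g^3/3\pm iu=\kappa_\pm\pm i(\Re b+t)\pm i\nu$, and
\[
|\kappa_\pm\pm i(\Re b+t)|\ge\max\{\kappa_\pm,\,t-1\}\ge(\kappa_\pm+t)/6 .
\]
So $|g^3/3\pm iu|\asymp\kappa_\pm+t$, and \eqref{eq:factor} gives the second
estimate. The third follows because $2\rho=(g+i\sigma)(g-i\sigma)$ and
$\max\{\kappa_+,\kappa_-\}+t\asymp N^3$.
\end{proof}

\section{Existence of the stable manifold: proof of Theorem~\ref{th:E}}
\label{sec:existence}

\subsection{The integral equation}

Fix $b\in\BB$ and $\theta\in\RR$. Put $\sigma_0=S(b)$ and
$\rho_0=(g^2+\sigma_0^2)/2$. We look for a solution of \eqref{eq:flow}, defined
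for real $t\ge0$, such that $\sigma(0)=\sigma_0$, $\phi(0)=\theta$ and $h\to0$.
We write it as
\begin{equation}\label{eq:ansatz}
\sigma=S(b+t+\nu),\qquad
\phi=\theta-\omega t+\gamma+2\arctan\frac{\sigma}{g}-2\arctan\frac{\sigma_0}{g},
\qquad h=\frac{k}{\rho}.
\end{equation}
The new unknown $x=(\nu,\gamma,k)$ vanishes for the Kepler parabola. The last
claim of Lemma~\ref{lem:parabola} keeps $\sigma/g$ off the cuts of the
arctangent. Since $e^{2i\arctan(\sigma/g)}=(g+i\sigma)/(g-i\sigma)$, we have
\begin{equation}\label{eq:zw}
\rho e^{\pm i\phi}=\rho_0\left(\frac{g\pm i\sigma}{g\pm i\sigma_0}\right)^{2}
e^{\pm i(\theta-\omega t+\gamma)} .
\end{equation}

The derivative of $2\arctan(\sigma/g)$ with respect to $\sigma$ is $g/\rho$, and
$F'=\rho$. So \eqref{eq:flow} becomes $\dot\nu=f_1$, $\dot\gamma=f_2$,
$\dot h=f_3$, where
\[
f_1=\frac{\rho}{r}-1+2\rho h+\rho rV_r,\qquad
f_2=\frac{G}{r^2}-\frac{g(1+f_1)}{\rho^2},\qquad
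f_3=\frac{\sigma rV_r+GV_\phi}{r^2}.
\]
Where $\eta<\eta_0$, Lemma~\ref{lem:chart} and \eqref{eq:Vbound} give
\begin{equation}\label{eq:f}
|f_1|\le K\eta,\qquad |f_2|\le K\eta\,\frac{g}{|\rho|^2},\qquad
|f_3|\le Km\eps\,\frac{g+|\sigma|}{|\rho|^3}.
\end{equation}
The boundary value problem is then the equation $x=\Phi(x)$, where
\[
\Phi(x)(t)=\left(\int_0^tf_1\,ds,\ \int_0^tf_2\,ds,\
-\rho(t)\int_t^\infty f_3\,ds\right)
\]
and $\rho$ and the $f_j$ are evaluated along \eqref{eq:ansatz}. We solve it in
the Banach space $\XX$ of continuous maps $x:[0,\infty)\to\CC^3$ with finite
norm
\[
\|x\|=\sup_{t>0}\max\left\{\frac{12|\nu(t)|}{t},\ |\gamma(t)|,\
N(t)^{1/2}|k(t)|\right\}.
\]

\begin{lemma}\label{lem:bounds}
If $\|x\|<1$, then $\eta\le KN^{-1/2}$ along \eqref{eq:ansatz}, and
\begin{equation}\label{eq:fN}
|f_1|\le\frac{K}{N^{1/2}},\qquad |f_2|\le\frac{K}{N^{1/2}(1+t)},\qquad
|f_3|\le\frac{Km}{|\rho|N(1+t)}\le\frac{Km}{g^{3/2}(1+t)^{3/2}} .
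\end{equation}
Moreover, $\|\Phi(x)\|\le Kg^{-1/4}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:parabola} applies. It gives
\begin{equation}\label{eq:rho}
g+|\sigma|\le KN\le\frac{K|\rho|^2}{1+t},\qquad
|\rho(t)|\le K|\rho(s)|\quad\text{for } s\ge t .
\end{equation}
It also gives $|\rho_0|^2\ge g/K$ and, since $\kappa_\pm<g^3$,
\[
\left|\frac{g\pm i\sigma}{g\pm i\sigma_0}\right|^2
\asymp\left(1+\frac{t}{\kappa_\pm}\right)\frac gN
\ge\left(1+\frac{t}{g^3}\right)\frac gN=\frac{N^2}{g^2}.
\]
As $\theta-\omega t$ is real and $|\gamma|<1$, formula \eqref{eq:zw} yields
$\eps\le Kg^{-1}(g/N)^4\le K/N$. Also $|\rho h|=|k|\le N^{-1/2}$, and
$g|\rho|^{-2}\le K$. Hence $\eta\le KN^{-1/2}<\eta_0$, and \eqref{eq:fN} follows
from \eqref{eq:f} and \eqref{eq:rho}.

The function $N$ is increasing and $N(s)\ge(1+s)^{1/3}$. So, for $a\ge1/4$,
\begin{equation}\label{eq:int}
\int_t^\infty\frac{ds}{N(s)^a(1+s)}
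\le N(t)^{1/4-a}\int_0^\infty\frac{ds}{(1+s)^{13/12}}=12\,N(t)^{1/4-a}.
\end{equation}
By \eqref{eq:fN}, \eqref{eq:rho} and \eqref{eq:int}, the three components of
$\Phi(x)(t)$ are bounded by $Kg^{-1/2}t$, $Kg^{-1/4}$ and $KN^{-3/4}$
respectively. Since $N\ge g$, this proves the last claim.
\end{proof}

\subsection{The fixed point argument}

By Lemma~\ref{lem:bounds}, $\Phi$ maps the open unit ball of $\XX$ into the
closed ball of radius $\delta=Kg^{-1/4}<1/4$. Let $\|x\|\le1/2$ and $\|y\|=1$.
For each $t$, the map $\lambda\mapsto\Phi(x+\lambda y)(t)$ is holomorphic in
$|\lambda|<1/2$, because the integrands are holomorphic in $\lambda$ and are
dominated as in \eqref{eq:fN}. Cauchy's inequality, applied to each weighted
component, shows that $\Phi$ has Lipschitz constant at most $2\delta$ on the
closed ball of radius $1/2$. Hence $\Phi$ has exactly one fixed point
$x=(\nu,\gamma,k)$ in the open unit ball, and
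\begin{equation}\label{eq:fixed}
\|x\|\le Kg^{-1/4}.
\end{equation}
We define
\begin{equation}\label{eq:E}
E(b,\theta)=h(0)=\frac{k(0)}{\rho_0}=-\int_0^\infty f_3\,dt .
\end{equation}
The space $\XX$ does not depend on $b$. By induction, the iterates
$\Phi^n(0)(t)$ are continuous in $(b,t)$, holomorphic in $b$, and real for real
$b$. They converge to $x$ in $\XX$, uniformly in $b$. So $E(\cdot,\theta)$ is
holomorphic on $\BB$ and real on $(-1,1)$.

\subsection{The real orbits}

Let $b\in(-1,1)$. The fixed point is real, so it gives an orbit of the RPC3BP.
Along it $\rho\dot\sigma=1+f_1\ge1/2$, so $\sigma$ increases to infinity. By
\eqref{eq:fixed}, $|h|\le Kg^{-1/4}N^{-1/2}/\rho$. This bound tends to zero and
is at most $Kg^{-11/4}<h_0$. Item 1 of Theorem~\ref{th:E} follows.

Now take an orbit as in item 2. The interval $[0,\infty)$ is a leg, so
\eqref{eq:leg} gives $|h|\le Kg^{-2}r^{-2}$ for all $t\ge0$. The orbit is thus
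covered by Lemma~\ref{lem:chart}, and $\eta\le K/\rho\le Kg^{-2}$. Define
$x=(\nu,\gamma,k)$ by \eqref{eq:ansatz}, so that $\nu(0)=\gamma(0)=0$. By
\eqref{eq:f}, $|\nu|\le Kg^{-2}t$. Lemma~\ref{lem:parabola} therefore applies,
and gives $\rho\asymp(g+\sigma)^2\asymp N^2$. Hence
\[
|k|\le\eta\le KN^{-2},\qquad |\dot\gamma|\le\frac{K}{N^2(1+t)} .
\]
With \eqref{eq:int}, these bounds show that $\|x\|<1$. Since $h\to0$, we have
$x=\Phi(x)$. By uniqueness, $h(0)=E(b,\theta)$. \qed

\section{The stable manifold at a complex point: proof of
Theorem~\ref{th:value}}\label{sec:value}

Take $b=b_*$ and $\theta=0$, so that $\kappa_+=1/2$. Fix $\omega$ and let
$g\to\infty$, allowing $\mu$ to vary arbitrarily with $g$. We compute the limit
of the integrand in \eqref{eq:E}. All the limits below are uniform for $t$ in
compact sets, and we write $z=1+2it$.

By \eqref{eq:fixed}, $\nu\to0$ and $\gamma\to0$. By Lemmas~\ref{lem:chart}
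and~\ref{lem:bounds}, $r/\rho\to1$ and $G/g\to1$. By Lemma~\ref{lem:parabola},
$g+i\sigma\to0$. Identity \eqref{eq:factor} reads
\[
3z+6i\nu=(g+i\sigma)^2(2g-i\sigma).
\]
Consequently
\[
\sigma/g\to i,\qquad g(g+i\sigma)^2\to z,\qquad (g-i\sigma)/g\to2,\qquad
\rho^2/g\to z .
\]
The point $\sigma_0$ is purely imaginary and $|\sigma_0|<g$, so $\rho_0>0$. By
continuity in $t$, it follows that $g^{-1/2}r\to z^{1/2}$, with the principal
branch. Formula \eqref{eq:zw} now gives
\[
g^{1/2}A\to z^{-1}e^{i\omega t},\qquad g^{1/2}B\to e^{-i\omega t}.
\]
By \eqref{eq:dV},
\[
f_3=r^{-3}\bigl[-\sigma(W+AW_A+BW_B)+iG(BW_B-AW_A)\bigr].
\]
When $\sigma=ig$ and $G=g$, the bracket equals $-ig(W+2AW_A)$. Using
\eqref{eq:W}, we obtain
\[
\frac{g^{3/2}}{m}f_3\to-i\Psi(t),\qquad
\Psi(t)=\frac{15}{8}\,\frac{e^{2i\omega t}}{z^{7/2}}
+\frac34\,\frac{1}{z^{5/2}}
+\frac38\,\frac{e^{-2i\omega t}}{z^{3/2}} .
\]
By \eqref{eq:fN}, the modulus of the left side is at most $K(1+t)^{-3/2}$ on the
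whole half-line. Dominated convergence in \eqref{eq:E} and the symmetry
$\Psi(-t)=\overline{\Psi(t)}$ give
\[
\frac{g^{3/2}}{m}\,\Im E(b_*,0)\to\Re\int_0^\infty\Psi\,dt
=\frac12\int_{-\infty}^{\infty}\Psi\,dt .
\]

For $a>1$ we have
$\Gamma(a)z^{-a}=\int_0^\infty\xi^{a-1}e^{-\xi}e^{-2i\xi t}\,d\xi$. By Fourier
inversion,
\[
\int_{-\infty}^\infty\frac{e^{2i\xi t}}{z^{a}}\,dt=
\begin{cases}
\pi\xi^{a-1}e^{-\xi}/\Gamma(a)&\text{if }\xi>0,\\
0&\text{if }\xi\le0 .
\end{cases}
\]
So only the first term of $\Psi$ contributes when $\omega=1$, and only the third
when $\omega=-1$. The limits are, respectively,
\[
\frac{15}{16}\,\frac{\pi}{e\,\Gamma(7/2)}=\frac{\sqrt\pi}{2e}
\qquad\text{and}\qquad
\frac{3}{16}\,\frac{\pi}{e\,\Gamma(3/2)}=\frac{3\sqrt\pi}{8e}.
\]
The dependence of $\mu$ on $g$ was arbitrary, so the convergence is uniform in
$\mu$. This proves Theorem~\ref{th:value} and completes the proof of the Main
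Theorem. \qed

\end{document}
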